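\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\hfill$\Box$\medskip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]

\begin{document}

\title{A Short Proof of the Adiabatic Theorem for\\
Infinitely many Eigenvalue Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Joye, Monti, Gu\'erin and Jauslin
on the adiabatic error for an eigenvalue that crosses the rest of the
spectrum infinitely often. A single differential identity, used on the
whole time interval, bounds the error by the integral of
$\min\{1,\eps/g^2\}$, where $g$ is the instantaneous gap. The hypotheses on
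the crossings serve only to estimate this scalar integral. We also make
explicit a bound on the derivative of the Hamiltonian that the original
proof uses tacitly, relax it, and show that it cannot be dropped.
\end{abstract}

\section{Introduction}

In adiabatic Floquet theory, a molecule driven by a chirped laser pulse is
described by an operator $-i\varpi(s)\,\partial_\theta+B(s,\theta)$ that
depends on a slow time $s$. Its eigenvalues form ladders of spacing
$\varpi(s)$. If the effective frequency $\varpi$ changes sign, the ladders
collapse, and a given level may be crossed infinitely often in a finite
time. Joye, Monti, Gu\'erin and Jauslin \cite[Theorem 2.1]{jmgj} obtained
an adiabatic theorem with an error estimate for spectra of this kind.

Their proof removes a neighbourhood of each crossing and of the
accumulation point. On each remaining interval it solves a commutator
equation by a contour integral, differentiates that integral, and
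integrates by parts in two off-diagonal blocks. The resulting operator
estimates are then optimized and summed.

The purpose of this paper is to replace that argument by one inequality.
Let $U$ and $A$ be the true and the adiabatic evolutions, and let $g$ be
the gap. If the gap is open at the two end points, then
\begin{equation}\label{main}
 \|U(1)-A(1)\|\le C\Big(\eps+\int_0^1\min\Big\{1,\frac{\eps}{g(s)^2}\Big\}
 \,ds\Big),
\end{equation}
whatever the set of crossings may be. To prove it we differentiate one
operator, built from the resolvent at one non-real point. No contour is
needed, and the evolution is not cut at the crossings. The theorem follows
from (\ref{main}) by a few lines of calculus.

One point about the hypotheses must be made at the outset. The constant in
\cite[Lemma 2.1]{jmgj} contains the supremum over $s$ of
\begin{equation}\label{defh}
 h(s)=\|P'(s)\|\,\big\|H'(s)(H(s)-i)^{-1}\big\|,
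\end{equation}
where $H$ is the Hamiltonian and $P$ the eigenprojector; see the last
chain of inequalities in the proof of that lemma. The original argument
therefore needs $h$ to be bounded, although this is not listed among its
assumptions. We list it, as H3, and assume nothing else beyond
\cite{jmgj}. Section 2 contains the complete proof. The rest of the paper
consists of complements. Section 3 gives a sharper rate and allows $h$ to
grow near the accumulation point. Section 4 treats the Floquet models,
where such growth does occur. The Appendix shows that the theorem is false
if $h$ is left unrestricted.

\section{Adiabatic Theorem}
\subsection{Context}

Crossings were already considered by Born and Fock \cite{bf}, and were
analysed in detail by Hagedorn \cite{hag}. The comparison with an adiabatic
evolution through a commutator equation comes from Kato \cite{ka} and from
Avron, Seiler and Yaffe \cite{asy}. For an open gap, Jansen, Ruskai and
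Seiler \cite{jrs} bound the error by integrals of inverse powers of $g(s)$.

The closest precedents for our argument are the theorems without a gap
condition. Avron and Elgart \cite{ae} had the idea of solving the
commutator equation only approximately, by means of an inverse of
$H-\lambda$ regularized at a scale $\delta$. Teufel \cite{teu} replaced
their Gaussian regularization by the resolvent at distance $\delta$ from
the real axis. Schmid \cite{sch} extended this method, and also proved
convergence, without a rate, for countably many crossings. Our approximate
solution has the form introduced in \cite{ae}, with the real part of
Teufel's resolvent as the regularized inverse. The corresponding function
$x/(x^2+\delta^2)$ is Tikhonov's filter, which is also used to regularize
adiabatic gauge potentials \cite{pan,hat}.

What we add is a pointwise estimate. We bound the derivative of the
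approximate solution by $(g(s)^2+\delta^2)^{-1}$ instead of $\delta^{-2}$.
For $\delta^2$ of order $\eps$, the two sources of error then have the same
size at every time, and $\delta$ need not be adapted to the crossings.

\subsection{One estimate for all crossings}

We work under the regularity hypothesis of \cite{jmgj}, of which we state
the parts that we use.

\begin{itemize}
\item[\it H0)] i) Let $0<a<1$. For $s\in[0,1]\setminus\{a\}$, the operator
$H(s)$ is self-adjoint on a fixed dense domain $\Dom$ of a Hilbert space
$\cK$, and is strongly $C^1$ on $\Dom$. The operator $H(a)$ is bounded and
self-adjoint. There are orthogonal projectors $P(s)$, strongly $C^2$ on
$[0,1]$, and a continuous real function $\lambda$ such that
$H(s)P(s)=\lambda(s)P(s)$.

ii) For each $\eps>0$ there are unitaries $U(s)$ and $A(s)$ that map $\Dom$
into itself, are strongly $C^1$ on $\Dom$ for $s\in[0,1]$, and satisfy there
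\[
 i\eps\,U'=HU,\qquad i\eps\,A'=\big(H+i\eps[P',P]\big)A,\qquad
 U(0)=A(0)=1 .
\]
\end{itemize}
The rank of $P$ may be infinite. We exclude the trivial cases $P=0$ and
$P=1$, and write
\[
 Q=1-P,\qquad D=H-\lambda,\qquad W=A^*U,\qquad
 g=\dist\big(0,\sigma(D|_{\Ran Q})\big).
\]
Thus $g$ is the distance from $\lambda$ to the rest of the spectrum, and it
vanishes at a crossing. Note that $\|U(1)-A(1)\|=\|W(1)-W(0)\|$. The
differential equations give $W'=-A^*[P',P]U$, and hence the trivial bound
\begin{equation}\label{triv}
 \|W(s)-W(t)\|\le C\,|s-t| .
\end{equation}
We shall use two routine consequences of H0.

\smallskip\noindent
(a) {\it Away from $a$, $\lambda$ is $C^1$ and
$|\lambda'|\le|\lambda-i|\,\|H'(H-i)^{-1}\|$.} Indeed, take a unit vector
$\phi\in\Ran P(s_0)$. The identity
$\lambda(s)\langle\phi,P(s)\phi\rangle=\langle H(s)\phi,P(s)\phi\rangle$
shows that $\lambda$ is $C^1$ near $s_0$. Differentiating it at $s_0$ gives
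$\lambda'(s_0)=\langle H'(s_0)\phi,\phi\rangle$.

\smallskip\noindent
(b) {\it For non-real $z$, the resolvent $R=(D-z)^{-1}$ is strongly
continuous on $[0,1]$. Away from $a$ it is strongly $C^1$, with
$R'=-RD'R$.} The second statement is the usual consequence of the resolvent
identity on a fixed domain. For continuity at $a$, let $\psi\in\Dom$. By
H0~ii), both $\chi=(D-z)U\psi$ and $R\chi=U\psi$ are continuous in $s$.
Since $\|R\|\le1/|{\rm Im}\,z|$, it follows that
$R(s)\chi(a)\to R(a)\chi(a)$ as $s\to a$. The vectors $\chi(a)$ are dense,
because $D(a)-z$ is bounded and invertible.

\smallskip
By (b), the function $\|(D-i)^{-1}Q\|=(g^2+1)^{-1/2}$ is lower
semicontinuous. So $g$ is upper semicontinuous, and in particular
measurable and bounded.

\begin{lem}\label{key}
Assume H0. Let $0\le t<s\le1$, and let $m\ge1$ be an upper bound for $h$ on
$[t,s]\setminus\{a\}$. Put $r=(g^2+\eps m)^{-1/2}$. Then
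\[
 \|W(s)-W(t)\|\le C\eps\Big(r(t)+r(s)
 +m\int_t^s\big(1+r(u)^2\big)\,du\Big),
\]
where $C$ depends only on the suprema of $\|P'\|$, $\|P''\|$ and
$|\lambda|$.
\end{lem}

\noindent{\bf Proof:}\\
Let $\delta=\sqrt{\eps m}$ and $R=(D-i\delta)^{-1}$, and set
\[
 F=\tfrac12(R+R^*)=D(D^2+\delta^2)^{-1},\qquad X=FP'+P'F .
\]
By the spectral theorem,
\[
 F=QFQ,\qquad \|F\|\le\|RQ\|=r,\qquad \|DR\|\le1,\qquad
 DF=Q-\delta^2R^*RQ .
\]
In particular $\|X\|\le Cr$.

Since $QP'Q=0$, we have $FP'=FP'P$ and $P'F=PP'F$. Hence $X$ maps $\cK$
into the domain of $H$. As $D$ annihilates $P$ on either side, we get on
$\Dom$
\begin{equation}\label{comm}
 [H,X]=DFP'-P'DF=[P',P]-\delta^2\,[R^*RQ,P'] .
\end{equation}
The last term has norm at most $C\eps m\,r^2$.

Next we bound $X'$ away from $a$. Differentiating $F=QFQ$ gives
$F'=QF'Q-X$, and $QF'Q$ is the self-adjoint part of $-QRD'RQ$. Thus
$\|F'\|\le r\|D'RQ\|+Cr$. By (a) and the definition of $h$,
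\[
 \|P'\|\,\|D'RQ\|\le h\,\big(\|(H-i)RQ\|+|\lambda-i|\,r\big)\le Cm(1+r).
\]
Therefore
\begin{equation}\label{Xprime}
 \|X'\|\le2\|P'\|\,\|F'\|+2\|P''\|\,r\le Cm(1+r^2).
\end{equation}

Now the equations for $U$ and $A$ give, between vectors of $\Dom$ and away
from $a$,
\begin{equation}\label{ident}
 \big(A^*(1-i\eps X)U\big)'
 =A^*\Big([H,X]-[P',P]+i\eps[P',P]X-i\eps X'\Big)U .
\end{equation}
By (\ref{comm}) and (\ref{Xprime}), the right side has norm at most
$C\eps m(1+r^2)$. The operator $A^*(1-i\eps X)U$ is weakly continuous at
$a$ by (b), and it differs from $W$ by at most $C\eps r$. Integrating
(\ref{ident}) from $t$ to $s$ proves the lemma.
\ep

\noindent{\bf Remark:}\\
The reason for taking the real part of $R$ is visible in (\ref{comm}). The
defect is $\delta^2r^2$, which matches $\eps\|X'\|$. With $R$ itself the
defect would be $\delta r$, which is much larger where the gap is open.

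\subsection{Infinite number of crossings}

We recall the description of the crossings used in \cite{jmgj}.

\smallskip\noindent{\bf Spectral Hypotheses:}
There are sequences $0=u_0^-<u_1^-<\cdots$ and $1=u_0^+>u_1^+>\cdots$, both
converging to $a$, and an exponent $\alpha\ge0$, with the following
properties. For $k\ge1$, let $J_k^\pm$ be the closed interval with end
points $u_{k-1}^\pm$ and $u_k^\pm$.
\begin{itemize}
\item[\it H1)] Each $J_k^\pm$ contains a nonempty open interval $V_k^\pm$
such that
\[
 \sup_{V_k^\pm}g\le\inf_{I_k^\pm}g,\qquad\text{where }
 I_k^\pm=J_k^\pm\setminus V_k^\pm .
\]
\item[\it H2)] There are points $o_k^\pm\in V_k^\pm$ and constants
$G_k^\pm>0$ such that $g(s)\ge G_k^\pm|s-o_k^\pm|^\alpha$ on $V_k^\pm$.
\end{itemize}
As explained in the Introduction, we also record the bound used in the
original proof.
\begin{itemize}
\item[\it H3)] The function $h$ of (\ref{defh}) is bounded on
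$[0,1]\setminus\{a\}$.
\end{itemize}

From now on we omit the signs $\pm$ in statements that apply to each side
of $a$ separately. Put
\[
 q=\frac1{1+2\alpha},\qquad
 \Delta_k=\max\{|u_k-o_k|,|u_{k-1}-o_k|\},\qquad
 \tau_k=\max\Big\{\frac{\Delta_k}{G_k^2},\frac{\Delta_k^\alpha}{G_k}\Big\}.
\]
For small $\eps$, let $K=K_\pm(\eps)$ be the largest integer such that
\begin{equation}\label{defK}
 \sum_{k=1}^K(\eps\tau_k)^q\le|u_K-a| ,
\end{equation}
and let $\rho(\eps)=\max_\pm|u^\pm_{K_\pm(\eps)}-a|$. As $\eps\to0$ we have
$K_\pm(\eps)\to\infty$, so that $\rho(\eps)\to0$.

\begin{thm}[{\cite[Theorem 2.1]{jmgj}}]\label{adiab}
Assume H0--H3, and fix $\varsigma>0$. For all sufficiently small $\eps$
such that
\begin{equation}\label{size}
 d_k:=\varsigma\,(\eps\tau_k)^q\le|V_k|/2\qquad
 \text{for }1\le k\le K_\pm(\eps),
\end{equation}
we have $\|U(1)-A(1)\|\le C\rho(\eps)$, with $C$ independent of $\eps$.
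\end{thm}

\noindent{\bf Proof:}\\
The interval $V_k$ has points at distance arbitrarily close to $|V_k|/2$,
or more, from $o_k$. So H1 and H2 give
\begin{equation}\label{outside}
 g\ge G_k(|V_k|/2)^\alpha\qquad\text{on }I_k .
\end{equation}
In particular $g(0)$ and $g(1)$ are positive. Apply Lemma \ref{key} once,
on $[0,1]$, with $m=\max\{1,\sup h\}$. Since $r\le1/g$ and
$\eps mr^2\le m\min\{1,\eps/g^2\}$, we obtain (\ref{main}).

It remains to estimate the integral in (\ref{main}). Let $k\le K$. By H2,
(\ref{size}) and (\ref{outside}), we have $g\ge G_kd_k^\alpha$ on $J_k$,
except possibly where $|s-o_k|<d_k$. As $|J_k|\le2\Delta_k$,
\[
 \int_{J_k}\min\Big\{1,\frac\eps{g^2}\Big\}\,ds
 \le2d_k+\frac{2\eps\Delta_k}{G_k^2\,d_k^{2\alpha}}
 \le2(\varsigma+\varsigma^{-2\alpha})\,(\eps\tau_k)^q .
\]
By (\ref{defK}), these terms add up to at most $C\rho(\eps)$. The rest of
$[0,1]$ has length at most $2\rho(\eps)$, and the integrand is at most $1$.
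Finally $\eps\le\eps^q\le\tau_1^{-q}\rho(\eps)$, again by (\ref{defK}).
\ep

\noindent{\bf Remark:}\\
The lengths $d_k$ are those chosen in \cite{jmgj}. Here they enter only in
the estimate of a scalar integral.

\section{Application}

Computing the integral in (\ref{main}) more accurately gives better rates.

\begin{prop}\label{rate}
Assume H0--H3, with $\alpha>1/2$ and $|V_k|\ge c\Delta_k$ for some $c>0$
and all $k$. Then
\[
 \|U(1)-A(1)\|\le C\Big(\eps+\sum_\pm\sum_{k\ge1}
 \min\big\{\Delta_k,(\eps/G_k^2)^{1/(2\alpha)}\big\}\Big).
\]
\end{prop}

\noindent{\bf Proof:}\\
By H2 and (\ref{outside}), $g(s)\ge c'G_k|s-o_k|^\alpha$ on all of $J_k$,
with $c'>0$ independent of $k$. The integral of $\min\{1,\eps/g^2\}$ over
$J_k$ is therefore at most $C(\eps/G_k^2)^{1/(2\alpha)}$. It is also at
most $2\Delta_k$. Insert these bounds in (\ref{main}).
\ep

We write $x\asymp y$ when $x/y$ lies between two positive constants. For
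$\alpha=1$, $|V_k|\asymp\Delta_k\asymp k^{-2}$ and $G_k\asymp k$, the error
is thus $O(\sqrt\eps\,\log(1/\eps))$. In this case
\cite[Proposition 3.1]{jmgj} gives the exponents below $1/3$.

Lemma \ref{key} also allows us to weaken H3. The quantity
$G_k\Delta_k^{\alpha-1}$ is the mean slope of the lower bound in H2, and
$h$ may grow at this rate.

\begin{prop}\label{growth}
Theorem \ref{adiab} remains true if H3 is replaced by the following
condition: there is $M\ge1$ such that, for every $k$,
\begin{equation}\label{weak}
 h\le m_k:=M\max\{1,G_k\Delta_k^{\alpha-1}\}\qquad\text{on }J_k .
\end{equation}
\end{prop}

\noindent{\bf Proof:}\\
Note that $m_k=M\tau_kG_k^2/\Delta_k$. For $k\le K$, put
$\gamma_k=G_kd_k^\alpha$ and apply Lemma \ref{key} on $J_k$ with $m=m_k$.
As before, $g\ge\gamma_k$ at the end points of $J_k$ and wherever
$|s-o_k|\ge d_k$. Since $d_k\le\Delta_k$, each boundary term satisfies
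$\eps r\le\eps/\gamma_k\le\eps\tau_kd_k^{-2\alpha}$. Since
$\gamma_k\le\sup g<\infty$,
\[
 \eps m_k\int_{J_k}(1+r^2)\,du
 \le2d_k+C\,\frac{\eps m_k\Delta_k}{\gamma_k^2}
 =2d_k+CM\eps\tau_kd_k^{-2\alpha}.
\]
Hence $\|W(u_k)-W(u_{k-1})\|\le C(\eps\tau_k)^q$. Sum over $k\le K$ using
(\ref{defK}), and apply (\ref{triv}) on the remaining interval around $a$.
\ep

\section{Examples}

The two-level models of \cite[Section 4]{jmgj} have the form
\[
 H(s)=-is\,\partial_\theta+B(s,\theta)\qquad
 \text{on }L^2(S^1,\mathbb{C}^2),
\]
where $B$ is a smooth Hermitian matrix and $s$ runs over a neighbourhood of
$a=0$. There is a basis of smooth eigenvectors with eigenvalues
$ns\pm\aleph(s)/2$, $n\in\Z$, where $\aleph$ is $C^2$ and $\aleph(0)>0$.
One follows $\lambda=\aleph/2$. For the verification of H0 we refer to the
Appendix of that paper.

Since $H'=(H-B)/s+\partial_sB$ and $H$ is unbounded, the norm of
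$H'(H-i)^{-1}$ is of exact order $1/|s|$. Thus H3 fails whenever
$P'(0)\ne0$. Lemma \ref{key} nevertheless applies on intervals that avoid
$0$.

The gap is $g(s)=|s|\dist(f(s),\Z)$, where $f(s)=\aleph(s)/|s|$, and
$|f'|\asymp s^{-2}$ near $0$. For $k\ge k_0$ with $k_0$ large, define $o_k$
and $u_k$ on each side of $0$ by $f(o_k)=k$ and $f(u_k)=k+1/2$. We take
$[u_{k_0}^-,u_{k_0}^+]$ as the time interval. On $J_k$ we have
\[
 |s|\asymp1/k,\qquad |J_k|\asymp k^{-2},\qquad g(s)\asymp k\,|s-o_k|,
 \qquad h\le Ck ,
\]
and $g(u_k)\asymp1/k$. In particular (\ref{weak}) holds, with $\alpha=1$
and $G_k\asymp k$. Using Lemma \ref{key} directly, with $m=Ck$, we find
\[
 \|W(u_k)-W(u_{k-1})\|
 \le C\Big(\eps k+\int_{\mathbb{R}}\frac{\eps k\,dx}{k^2x^2+\eps k}\Big)
 \le C\big(\eps k+\sqrt{\eps/k}\,\big).
\]
Sum over $k\le N$, and use (\ref{triv}) on $[u_N^-,u_N^+]$. The total error
is at most $C(\eps N^2+\sqrt{\eps N}+1/N)$. For $N\asymp\eps^{-1/3}$ this
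is $O(\eps^{1/3})$, the rate announced without a detailed proof in
\cite{jmgj}.

\appendix
\section{Appendix}

We show that some restriction on the growth of $h$ is indispensable.

\begin{prop}
There is a family of $2\times2$ matrices that satisfies H0, H1, H2, and
(\ref{size}) for all small $\eps$, and for which $\|U(1)-A(1)\|$ is not
$O(\rho(\eps))$.
\end{prop}

\noindent{\bf Proof:}\\
Let $a=1/2$, let $P(s)$ be the projector on $e(s)=(\cos s,\sin s)$, and let
$H=gQ$ and $\lambda=0$. Then H0 holds for any $g\ge0$ that is continuous on
$[0,1]$ and $C^1$ away from $a$. Take $u_k^\pm=a\pm2^{-k-1}$. Let $V_k$ be
the open middle third of $J_k$, and $o_k$ its midpoint.

Start from a function $g_0$ of this regularity with $g_0(a)=0$. We require
that $g_0=(s-o_k)^2$ on $V_k$, that $g_0\ge(|V_k|/2)^2$ on $I_k$, and that
$g_0$ be constant on some subinterval $E_k$ of each $I_k^-$. Then H1 and H2
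hold with $\alpha=2$ and $G_k=1$. Condition (\ref{size}) holds with
$\varsigma=1/6$, because $(\eps\tau_k)^q\le|u_k-a|=3|V_k|$ for $k\le K$.
Increasing $g_0$ on the $E_k$ affects neither these facts nor $\rho(\eps)$.

Choose a subsequence $[t_n,t_n+\ell_n]$ of the $E_k$ such that all terms
after the $n$th lie in $[a-\ell_n^2,a]$. Let $c_n$ be the value of $g_0$ on
the $n$th term, and define there
\[
 g(s)=c_n(2-\cos x),\qquad x=2c_n(s-t_n)/\eps_n,\qquad
 c_n\ell_n/\eps_n\in\pi\N .
\]
Elsewhere put $g=g_0$. Then $g$ is $C^1$ away from $a$, and it is
continuous at $a$ because $g_0\le g\le3g_0$.

The numbers $\eps_n$ are chosen inductively. On the three intervals
\[
 [0,t_n],\qquad[t_n+\ell_n,a-\ell_n^2],\qquad[a+\ell_n^2,1],
\]
the function $g$ depends only on $\eps_1,\dots,\eps_{n-1}$, is $C^1$, and
has finitely many zeros. By dominated convergence, the bounds of Lemma
\ref{key} for these intervals tend to $0$ with $\eps$. Take $\eps_n\le1/n$
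so small that their sum is at most $\ell_n^2$ for $\eps=\eps_n$, and that
$\rho(\eps_n)\le\ell_n^2$.

Now let $\eps=\eps_n$ and $\Theta(s)=\eps^{-1}\int_0^sg$. We have
$A(s)e(0)=e(s)$ and $A(s)e'(0)=\exp(-i\Theta(s))\,e'(s)$. In the basis
$e(0),e'(0)$ it follows that
\[
 W'=-YW,\qquad
 Y=\begin{pmatrix}0&-\exp(-i\Theta)\\ \exp(i\Theta)&0\end{pmatrix}.
\]
As $\|Y\|=1$, the increment of $W$ over $[a-\ell_n^2,a+\ell_n^2]$ has norm
at most $2\ell_n^2$. On $[t_n,t_n+\ell_n]$ the phase $\Theta$ equals
$x-\frac12\sin x$ up to a constant, and $x$ covers a whole number of
periods. The integral of $Y$ over this interval therefore has norm
$b\ell_n$, where
\[
 b=\frac1{2\pi}\int_0^{2\pi}\exp\big(i(x-\tfrac12\sin x)\big)\,dx
 =0.24\ldots
\]
is the value at $1/2$ of the Bessel function of order one. Since
$\|W(s)-W(t_n)\|\le\ell_n$ there, the increment of $W$ over this interval
has norm at least $b\ell_n-\ell_n^2$. Altogether
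$\|U(1)-A(1)\|\ge b\ell_n-4\ell_n^2$, whereas $\rho(\eps_n)\le\ell_n^2$ and
$\ell_n\to0$.
\ep

\end{document}
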